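\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\var}{\mathit{var}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\imp}{\Rightarrow}

\begin{document}
\title{Looping proofs and self-reference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Tennant conjectured that the reduction of a paradoxical proof enters a
loop exactly when the paradox involves self-reference. We prove, for
intuitionistic natural deduction modulo first-order definitions and for
any reduction strategy, that a proof can loop only if a closed instance
of one of its formulae refers negatively to itself. The same holds for
every infinite reduction that uses finitely many formulae. In particular,
no proof loops in Yablo's paradox. The other half of the conjecture fails,
already in minimal logic.
\end{abstract}

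\section{Introduction}

Prawitz \cite{Prawitz} observed that the natural deduction proof of
Russell's paradox has no normal form: eliminating its cuts leads back to
the proof one started from. Tennant \cite{Tennant82} found the same
behaviour in many other paradoxes and proposed to use it as a test of
paradoxicality. Later, Yablo \cite{Yablo} gave a paradox in which no
sentence seems to refer to itself: an infinite list of sentences, each
saying that all the following ones are false. The proof of this paradox
does not normalize either, but Tennant \cite{Tennant95} noticed that its
reduction does not loop. It {\em spirals}, reproducing the initial proof
with larger and larger numerals. He conjectured that a non terminating
reduction enters a loop precisely when self-reference is involved.

This conjecture has two halves. That self-reference produces loops has
been contested by Choi \cite{Choi}, who gave a spiralling proof of the Liar
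using classical {\em reductio}. That loops require self-reference is a
statement about all proofs and all their reductions. As far as we know, it
has only been checked on examples, and it has not been shown, even for
Yablo's paradox, that no other proof loops. Moreover, both terms of the
conjecture need a definition. Whether Yablo's paradox is circular has been
disputed \cite{Priest}, and non standard reductions create loops even in
pure logic \cite{Ekman}. Deduction modulo \cite{DHK,DowekWerner} provides
a setting for the question. The definitions of the sentences form a
congruence on formulae, the reductions are the standard ones, and a
sentence refers to its subformulae modulo the congruence.

In this setting, the known results are normalization theorems. Mendler
\cite{Mendler} proved that propositional recursive equations preserve
strong normalization if and only if no formula occurs negatively in itself
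(see also \cite{DavidNour}). With quantifiers, strong normalization
follows from the existence of a model valued in reducibility candidates
\cite{DowekWerner}, and for several classes of positive definitions such a
model is obtained as a fixed point in a complete ordered algebra
\cite{DowekWerner,Dowek}. These theorems exclude all infinite reductions at
once. Thus, they do not apply to Yablo's paradox, where we need to exclude
the loops and keep the spirals.

In this paper, we prove that loops require self-reference. More generally,
if a proof has an infinite reduction in which only finitely many formulae
occur, then closed instances of its formulae form a circle of references
with an odd number of negative steps. The definitions need not terminate
and the reduction strategy is arbitrary.

The difficulty comes from reductions under quantifiers. Such a reduction
may remove a formula from the proof before its variables are instantiated.
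So, finitely many open formulae may be used at infinitely many closed
instances, and we cannot simply apply Mendler's theorem to a finite set of
sentences. Instead, we extract ordinal ranks from the given reduction and
replay it in a calculus of labelled proofs that is strongly normalizing.
The labels are an ordinal-valued and typed variant of those of Hyland,
Wadsworth and L\'evy \cite{Hyland,Wadsworth,Levy}. The normalization proof
uses the method of Tait and Girard \cite{Tait,Girard}, with clauses adapted
from \cite{DowekWerner,Dowek}, and treats positive recursion by a fixed
point, as in \cite{Mendler,Dowek}. The construction of the ranks follows
variables along a path, in a way reminiscent of size-change termination
\cite{LJB}.

We first define loops and self-reference. Then, we introduce labelled
proofs and prove that they normalize, and we construct the ranks. Finally,
we prove the first half of the conjecture, apply it to Yablo's paradox and
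determine what remains of the other half.

\section{Loops and vicious circles}

\subsection{Proofs}

We consider a language of predicate logic, possibly many-sorted, with at
least one constant in each sort. Formulae are built with $\top$, $\bot$,
$\imp$, $\wedge$, $\vee$, $\forall$ and $\exists$, and $\neg A$ stands for
$A \imp \bot$. Substitutions and permutations of variables respect sorts.

\begin{definition}[Theory]
A {\em theory} is a congruence $\equiv$ on terms and formulae, stable under
substitution, such that two congruent non atomic formulae have the same
main symbol and, up to the name of the bound variable, congruent
components.
\end{definition}

Every confluent system of rules rewriting terms to terms and atomic
formulae to formulae defines a theory \cite{DowekWerner}. Axioms, if any,
are treated as hypotheses.

From now on, {\em congruent terms and congruent formulae are identified}.
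We write $\var(A)$ for the set of the variables that are free in all the
representatives of $A$. If $x \notin \var(A)$, then $A[t/x] = A$ for all
$t$. Hence, replacing such variables by constants, we get a representative
whose free variables are exactly $\var(A)$. It follows that
$\var(A[t/x]) \subseteq (\var(A) \setminus \{x\}) \cup \var(t)$. We say that
$A$ is {\em closed} if $\var(A)$ is empty. The same conventions apply to
terms.

A {\em proof} is a derivation in intuitionistic natural deduction. We write
it as a term
$$\begin{array}{rcl}
\pi & ::= & \alpha \mid \star \mid \op{abort}(\pi) \mid \lambda\alpha\,\pi
\mid (\pi~\pi') \mid \langle \pi,\pi' \rangle \mid \op{fst}(\pi)
\mid \op{snd}(\pi)\\
& \mid & \op{inl}(\pi) \mid \op{inr}(\pi)
\mid \op{case}(\pi,\alpha\,\pi_1,\beta\,\pi_2)\\
& \mid & \lambda x\,\pi \mid (\pi~t) \mid \langle t,\pi \rangle
\mid \op{unpack}(\pi,x\,\alpha\,\pi')
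\end{array}$$
where $\alpha$, $\beta$ are hypotheses and $\star$ proves $\top$. Each
subproof carries the formula it proves, and these formulae are called {\em
the formulae of} $\pi$. We call {\em introductions} the proofs
$\lambda\alpha\,\pi$, $\langle\pi,\pi'\rangle$, $\op{inl}(\pi)$,
$\op{inr}(\pi)$, $\lambda x\,\pi$ and $\langle t,\pi\rangle$. Reduction is
defined by the rules below, applied at any position.
$$\begin{array}{c}
((\lambda\alpha\,\pi)~\pi') \rhd \pi[\pi'/\alpha]
\qquad
((\lambda x\,\pi)~t) \rhd \pi[t/x]\\[2pt]
\op{fst}(\langle\pi_1,\pi_2\rangle) \rhd \pi_1
\qquad
\op{snd}(\langle\pi_1,\pi_2\rangle) \rhd \pi_2\\[2pt]
\op{case}(\op{inl}(\pi),\alpha\,\pi_1,\beta\,\pi_2) \rhd \pi_1[\pi/\alpha]
\qquad
\op{case}(\op{inr}(\pi),\alpha\,\pi_1,\beta\,\pi_2) \rhd \pi_2[\pi/\beta]\\[2pt]
\op{unpack}(\langle t,\pi\rangle,x\,\alpha\,\pi') \rhd \pi'[t/x][\pi/\alpha]
\end{array}$$
Every formula of a reduct of $\pi$ is a substitution instance of a formula
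of $\pi$.

\subsection{Loops}

\begin{definition}[Loop]
A proof $\pi$ {\em loops} if it reduces, in one step or more, to a proof
that contains $\pi$ as a subproof, up to a one-to-one renaming of variables
and hypotheses. This includes the case $\pi \rhd^{+} \pi$.
\end{definition}

\begin{definition}[Bounded]
A reduction sequence is {\em bounded} if the formulae of all its proofs
form a finite set, up to permutations of variables.
\end{definition}

No bound is put on the size of the proofs in a bounded sequence.

\begin{proposition}\label{loopbounded}
If a subproof of a reduct of $\pi$ loops, then an infinite bounded
reduction sequence starts from $\pi$.
\end{proposition}

\begin{proof}
Reach the subproof, perform the steps of the loop, repeat them in the copy
thus obtained, and so on. Up to renaming, all formulae occur before the end
of the first round. \qed
\end{proof}

\noindent {\em Remark.}
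Tennant uses definitions through explicit rules that fold and unfold them,
with a reduction that cancels a folding followed by an unfolding. Erasing
these rules gives a proof modulo the definitions. As the cancellations
decrease the size of the proof, an infinite bounded sequence erases to an
infinite bounded sequence. Thus, Theorem \ref{main} below also applies to
this presentation.

\subsection{Self-reference}

The {\em immediate subformulae} of $B \imp C$, $B \wedge C$ and $B \vee C$
are $B$ and $C$. Those of $\forall x\,B$ and $\exists x\,B$ are the formulae
$B[t/x]$. This relation is stable under substitution. As formulae are taken
modulo $\equiv$, it need not be well-founded.

\begin{definition}[Vicious circle]
The {\em reference graph} has the closed formulae as vertices and an edge
from each of them to each of its closed immediate subformulae. The edge
from $B \imp C$ to its left component is {\em negative}, the others are
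{\em positive}. A {\em vicious circle} is a path from a formula to itself
that has an odd number of negative edges.
\end{definition}

\begin{definition}[Self-referential]
Let $\C(\pi)$ be the set of the closed instances of the formulae of $\pi$.
The proof $\pi$ is {\em self-referential} if there is a vicious circle
whose vertices are all in $\C(\pi)$.
\end{definition}

\begin{example}
With the Liar $L \longrightarrow \neg L$, there is a negative edge from $L$
to itself. The proof $(\lambda\alpha\,(\alpha~\alpha)~~
\lambda\alpha\,(\alpha~\alpha))$ of $\bot$ is self-referential and it loops.
The rules $T \longrightarrow T \wedge T$ and $T \longrightarrow \neg\neg T$
each produce circles, but no vicious circle.
\end{example}

\begin{example}\label{yablo}
{\em Yablo's theory} is defined by the rules
$$x + 0 \longrightarrow x \qquad x + S(y) \longrightarrow S(x+y) \qquad
S(x) + y \longrightarrow S(x+y)$$
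$$Y(x) \longrightarrow \forall y\,\neg Y(S(x+y))$$
This system is confluent: the first three rules terminate and have joinable
critical pairs, and the last one is confluent and commutes with them. Let
$$N(t) = \lambda\alpha\,(\alpha~0~\lambda y\,(\alpha~S(y)))
\qquad\qquad P(t) = \lambda y\,N(S(t+y))$$
where $\alpha$ is a hypothesis $Y(t)$. Then $N(t)$ proves $\neg Y(t)$, and
$P(t)$ proves $Y(t)$. The proof $(N(t)~P(t))$ of $\bot$ reduces in three
steps to $(N(S(t))~P(S(t)))$. This is the spiral.
\end{example}

\section{Labelled proofs}\label{labelled}

In this section, $\C$ is a set of closed formulae that contains no vicious
circle, and all ordinals are taken below a fixed ordinal $\kappa > 0$.

\subsection{Definition}

We write $A \sim B$ when $A$ and $B$ are in $\C$ and each can be reached
from the other by a path, possibly empty, with vertices in $\C$.

\begin{proposition}\label{signs}
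We can give a sign to each closed formula in such a way that, if
$A \sim B$ and there is an edge from $A$ to $B$, the signs of $A$ and $B$
are equal when this edge is positive and opposite when it is negative.
\end{proposition}

\begin{proof}
Choose a formula $A_0$ in each class of $\sim$. If $B \sim A_0$, the
numbers of negative edges on two paths in $\C$ from $A_0$ to $B$ have the
same parity. Otherwise, extending both with the same path from $B$ to
$A_0$, we would get a vicious circle. The sign of $B$ is given by this
parity. Signs outside $\C$ are arbitrary. \qed
\end{proof}

For closed formulae $A$, $B$ and ordinals $\mu$, $\nu$, we let
$$(A,\mu) \succ (B,\nu) \quad\mbox{if}\quad
\nu < \mu, \mbox{ or } \nu = \mu \mbox{ and } A \sim B.$$
This relation remains true when $\mu$ is increased.

\begin{definition}[Value, label, argument]
A {\em value} $v$ is a pair formed with a closed term $|v|$ and a natural
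number $h(v)$, called its {\em height}. A {\em valuation} $\theta$ over a
set $X$ of variables maps each of them to a value of its sort. We write
$A\theta$ for the result of replacing each $x$ by $|\theta(x)|$ in $A$.

A {\em label} over $X$ is a function from valuations over $X$ to ordinals.
An {\em argument} over $X$ is a pair $u = (t,e)$ where $t$ is a term with
variables in $X$ and $e$ a function from valuations over $X$ to natural
numbers. We let $u(\theta)$ be the value $(t\theta,e(\theta))$.
\end{definition}

Over the empty set, a label is an ordinal and an argument is a value.
Labels and arguments over $X$ are also regarded as labels and arguments
over any larger set. For labels $\ell$ and $m$, we write
$(A,\ell) \succ (B,m)$ if
$(A\theta,\ell(\theta)) \succ (B\theta,m(\theta))$ for all $\theta$.

\begin{definition}[Labelled proof]
Consider a proof whose free term variables are in $X$. The {\em scope} of a
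position is the set $X$ extended with the term variables whose binder
encloses this position. A {\em labelled proof over $X$} is obtained by
\begin{itemize}
\item attaching a label to each introduction,
\item replacing the term $t$ in each $(\pi~t)$ and $\langle t,\pi\rangle$ by
an argument $(t,e)$,
\item inserting any number of {\em casts} $[\ell]\pi$, where $\ell$ is a
label and $[\ell]\pi$ proves the same formula as $\pi$.
\end{itemize}
Labels and arguments are taken over the scope of their position. A labelled
proof is {\em ground} if $X$ is empty. It may still have hypotheses.
\end{definition}

To substitute an argument $u = (t,e)$ for $x$, we substitute $t$ for $x$ in
formulae and terms, and we replace each label and each second component $f$
of an argument by the function
$\theta \mapsto f(\theta + (x \mapsto u(\theta)))$.

\begin{definition}[Labelled reduction]
If $I^{\ell}$ is an introduction with label $\ell$, then
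$$[m]I^{\ell} \rhd I^{\min(\ell,m)}$$
the minimum being taken pointwise. The other rules are
$$\begin{array}{rcl}
((\lambda^{\ell}\alpha\,\pi)~\pi') & \rhd & [n](\pi[[m]\pi'/\alpha])\\
\op{fst}(\langle\pi_1,\pi_2\rangle^{\ell}) & \rhd & [m]\pi_1\\
\op{case}(\op{inl}^{\ell}(\pi),\alpha\,\pi_1,\beta\,\pi_2) & \rhd &
\pi_1[[m]\pi/\alpha]\\
((\lambda^{\ell}x\,\pi)~u) & \rhd & [m](\pi[u/x])\\
\op{unpack}(\langle u,\pi\rangle^{\ell},x\,\alpha\,\pi') & \rhd &
\pi'[u/x][[m]\pi/\alpha]
\end{array}$$
and the symmetric rules for $\op{snd}$ and $\op{inr}$. Here, $m$ and $n$ are
any labels over the scope of the redex that satisfy the following {\em side
condition}: if the introduction proves $A$ and the new cast $[m]$ is put on
a proof of $B$, then $(A,\ell) \succ (B,m)$, and likewise for $[n]$.
\end{definition}

As the side conditions are pointwise, a reduction step remains a reduction
step when we substitute arguments for variables or labelled proofs for
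hypotheses. A labelled proof is {\em strongly normalizing} if no infinite
reduction sequence starts from it.

\subsection{Reducibility candidates}

\begin{proposition}\label{candidates}
There is a family of sets $R(A,\mu)$, indexed by closed formulae and
ordinals, such that $R(A,\mu)$ is the set of the ground labelled proofs
$\pi$ of $A$ that are strongly normalizing and satisfy the following
condition. Whenever $\pi$ reduces, in zero or more steps, to an
introduction with label $\nu$, call an ordinal $\zeta$ {\em allowed for $B$}
if $(A,\min(\mu,\nu)) \succ (B,\zeta)$. Then
\begin{itemize}
\item if the introduction is $\lambda^{\nu}\alpha\,\pi_1$, with
$A = B \imp C$, then $\pi_1[[\zeta]\pi'/\alpha] \in R(C,\zeta')$ for all
$\zeta$ allowed for $B$, $\zeta'$ allowed for $C$ and $\pi' \in R(B,\zeta)$,
\item if it is $\lambda^{\nu}x\,\pi_1$, with $A = \forall x\,B$, then
$\pi_1[v/x] \in R(B[|v|/x],\zeta)$ for all values $v$ and all $\zeta$
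allowed for $B[|v|/x]$,
\item if it introduces $\wedge$, $\vee$ or $\exists$, then each of its
premises, proving a formula $B$, is in $R(B,\zeta)$ for all $\zeta$ allowed
for $B$.
\end{itemize}
\end{proposition}

\begin{proof}
By induction on $\mu$. Allowed ordinals are at most $\mu$, and we assume the
sets $R(B,\zeta)$ constructed for $\zeta < \mu$. Let $Z = (Z_A)_A$ be a
family where each $Z_A$ is a set of ground labelled proofs of $A$. Let
$\Phi(Z)_A$ be the set described in the statement, reading $Z_B$ for
$R(B,\mu)$. We order these families by letting $Z \sqsubseteq Z'$ if
$Z_A \subseteq Z'_A$ when $A$ has a positive sign and $Z_A \supseteq Z'_A$
when it has a negative sign. They form a complete lattice.

The set $Z_B$ is used in the definition of $\Phi(Z)_A$ only when $\mu$ is
allowed for $B$, hence only when $A \sim B$. If it is used as the range of
$\pi'$ in the first clause, there is a negative edge from $A$ to $B$, the
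signs are opposite by Proposition \ref{signs}, and $\Phi(Z)_A$ decreases
when this range increases. In all other uses there is a positive edge, the
signs are equal, and $\Phi(Z)_A$ increases with this occurrence of $Z_B$.
Thus, $\Phi$ is monotone for $\sqsubseteq$. By the Knaster--Tarski theorem
it has a fixed point, which we take for $(R(A,\mu))_A$. \qed
\end{proof}

We let $R(A) = \bigcap_{\mu} R(A,\mu)$. Three properties of the sets
$R(A,\mu)$, and hence of $R(A)$, follow directly from Proposition
\ref{candidates}. Their elements are strongly normalizing. They are closed
under reduction. They contain every ground labelled proof of $A$ that is
not an introduction and all of whose one-step reducts they contain. In
particular, they contain the hypotheses $A$.

\begin{proposition}\label{cast}
If $\pi \in R(A,\zeta)$, then $[\zeta]\pi \in R(A)$.
\end{proposition}

\begin{proof}
A reduction sequence from $[\zeta]\pi$ is a reduction sequence from $\pi$
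with at most one more step, which absorbs the cast and changes only the
outer label. So $[\zeta]\pi$ is strongly normalizing. If it reduces to an
introduction with label $\nu'$, then $\pi$ reduces to the same introduction
with a label $\nu$ such that $\nu' = \min(\nu,\zeta)$. For every $\mu$, we
have $\min(\mu,\nu') \leq \min(\zeta,\nu)$. Thus, every condition required
for $[\zeta]\pi \in R(A,\mu)$ is among those given by $\pi \in R(A,\zeta)$.
\qed
\end{proof}

\subsection{Normalization}

\begin{proposition}\label{adequacy}
Let $\pi$ be a labelled proof of $A$ over $X$, let $\theta$ be a valuation
over $X$, and let $\sigma$ map each hypothesis $B$ of $\pi$ to an element of
$R(B\theta)$. Then $\pi\theta\sigma \in R(A\theta)$.
\end{proposition}

\begin{proof}
By induction on $\pi$. The cases of a hypothesis and of $\star$ are
immediate, and that of a cast is Proposition \ref{cast}. To lighten the
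notation, we assume below that $\theta$ and $\sigma$ have been applied.

An introduction reduces only to introductions of the same form, with
reduced premises.
\begin{itemize}
\item Consider $\lambda^{\nu}\alpha\,\pi_1$, proving $B \imp C$. By induction
hypothesis, $\pi_1[\pi'/\alpha] \in R(C)$ for all $\pi' \in R(B)$. This
property passes to the reducts of $\pi_1$. Taking a hypothesis for $\pi'$,
we see that $\pi_1$ is strongly normalizing. If $\pi' \in R(B,\zeta)$, then
$[\zeta]\pi' \in R(B)$ by Proposition \ref{cast}. Hence the first clause of
Proposition \ref{candidates} holds.

\item Consider $\lambda^{\nu}x\,\pi_1$, proving $\forall x\,B$. By induction
hypothesis, $\pi_1[v/x] \in R(B[|v|/x])$ for all $v$. This property passes
to the reducts of $\pi_1$, which gives the second clause. As there is at
least one value, $\pi_1$ is strongly normalizing.

\item For the other introductions, each premise, and thus each of its
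reducts, is in the set $R(B)$ of its formula. This gives strong
normalization and the third clause.
\end{itemize}

Consider now an elimination proving $C$. By induction hypothesis, its major
premise is in the set $R(D)$ of its formula $D$, and similarly for the minor
premise of an application. A branch $\alpha\,\pi_1$ of a $\op{case}$, with
$\alpha$ a hypothesis $B$, satisfies $\pi_1[\pi'/\alpha] \in R(C)$ for all
$\pi' \in R(B)$. The branch of an $\op{unpack}$ satisfies
$\pi_1[v/x][\pi'/\alpha] \in R(C)$ for all $v$ and all
$\pi' \in R(B[|v|/x])$. These properties are preserved by reduction and they
imply that all the premises are strongly normalizing. We prove that every
elimination whose premises have these properties is in $R(C)$, by
well-founded induction on the reduction of the premises.

It suffices to consider the one-step reducts. A step inside a premise is
handled by this second induction. For a step at the root, the major premise
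is an introduction with a label $\nu$. It belongs to $R(D,\nu)$, and the side
condition says exactly that the ordinals $m$ and $n$ are allowed.
\begin{itemize}
\item For $((\lambda^{\nu}\alpha\,\pi_1)~\pi')$, where $\pi'$ proves $B$, we
have $\pi' \in R(B,m)$. Hence $\pi_1[[m]\pi'/\alpha] \in R(C,n)$, and the
reduct is in $R(C)$ by Proposition \ref{cast}.
\item For $\op{fst}$, $\op{snd}$ and $((\lambda^{\nu}x\,\pi_1)~v)$, the reduct
is $[m]\pi'$ with $\pi' \in R(C,m)$, and we use Proposition \ref{cast}.
\item For $\op{case}$ and $\op{unpack}$, the premise $\pi'$ of the
introduction, proving $B$, is in $R(B,m)$. Hence $[m]\pi' \in R(B)$, and the
reduct is in $R(C)$ by the property of the branch.
\end{itemize}
There is no step at the root of $\op{abort}(\pi')$. \qed
\end{proof}

\begin{theorem}\label{sn}
If $\C$ contains no vicious circle, then all labelled proofs are strongly
normalizing.
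\end{theorem}

\begin{proof}
Apply Proposition \ref{adequacy} to any valuation, mapping hypotheses to
hypotheses. An infinite reduction of $\pi$ would give an infinite reduction
of $\pi\theta\sigma$. \qed
\end{proof}

\section{Ranks}\label{ranks}

In this section, $\F$ is a set of formulae that is closed under
permutations of variables and finite up to these permutations. The set $\C$
contains all the closed instances of the elements of $\F$, and $\sim$ is
defined from $\C$ as above.

\subsection{Definition}

In a reduction, a formula may be decomposed and it may be instantiated. We
want a rank that increases in neither case. It cannot depend on the open
formula alone: with the rule $Q(S(x)) \longrightarrow \neg Q(x)$,
decomposing $Q(S(x))$ and substituting $S(x)$ for $x$ gives $Q(S(x))$ again.
The heights of the values rule out such endless instantiations.

\begin{definition}[State, move, exit]
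A {\em state} is a pair $(A,\theta)$ where $A \in \F$ and $\theta$ is a
valuation over $\var(A)$. When $\theta$ has a larger domain, $(A,\theta)$
stands for the state obtained by restricting it. There are two kinds of
{\em moves} between states.
\begin{itemize}
\item A {\em descent} goes from $(A,\theta)$ to $(B,\theta)$, where $B$ is an
immediate subformula of $A$ and $\theta$ is defined on $\var(A)$ and
$\var(B)$. It is an {\em exit} if $A\theta \not\sim B\theta$.
\item An {\em instantiation} of $x$ by $t$ goes from
$(A,\theta + (x \mapsto v))$ to $(A[t/x],\theta)$, where
$x \in \var(A) \setminus \var(t)$, $|v| = t\theta$, and $h(v) > h(\theta(z))$
for all $z \in \var(t)$.
\end{itemize}
\end{definition}

The closed formula $A\theta$ of a state is in $\C$. It follows an edge of the
reference graph in a descent and it is unchanged in an instantiation.

\subsection{Well-foundedness}

\begin{proposition}\label{exits}
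A sequence of moves contains only finitely many exits.
\end{proposition}

\begin{proof}
Assume that an infinite sequence of moves has infinitely many exits, and
let $A_0, A_1, \dots$ be the formulae of its states. Moves are invariant
under permutations of variables. Permuting the moves one after the other,
we may assume that, in the move from $A_i$ to $A_{i+1}$, the variables of
$A_{i+1}$ and of the instantiating term, if any, either belong to
$\var(A_i)$ or have not been used before. Then each variable receives at
most one value, so the states are $(A_i,\theta)$ for a single valuation
$\theta$, which we extend to all variables. Moreover, a variable that leaves
the formula never comes back. In particular, it is instantiated at most
once.

If $x$ is instantiated by $t$, we call the elements of $\var(t)$ the {\em
children} of $x$. There are finitely many of them and their heights are
smaller than that of $x$. Hence every variable has finitely many
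descendants.

Let $P$ be the set of the variables that belong to $\var(A_i)$ for all large
$i$. As the number of variables of an element of $\F$ is bounded, $P$ is
finite. Thus, $\F$ is finite up to the permutations that fix $P$ pointwise.
So there is an infinite set $I$ of indices such that the formulae $A_i$, for
$i \in I$, contain all the variables of $P$ and are images of each other by
such permutations.

Choose $i \in I$, and then $j > i$ such that there is an exit between the
states $i$ and $j$. Let $W$ be the finite set formed with the variables of
$A_j$ and their descendants. Each element of $W \setminus P$ is absent from
$A_k$ for large $k$. So we can choose $k \geq j$ in $I$ such that
$W \cap \var(A_k) \subseteq P$. Let $p$ be a permutation that fixes $P$
pointwise and maps $A_i$ to $A_k$. We define a substitution $\eta_k$ of
closed terms for variables by
$$\eta_k(p(y)) = |\theta(y)| \mbox{ for } y \in \var(A_i),
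\qquad
\eta_k(z) = |\theta(z)| \mbox{ for } z \notin \var(A_k).$$
Then $A_k\eta_k = A_i\theta$. Moreover, $\eta_k(z) = |\theta(z)|$ for all
$z \in W$, as such a variable is either outside $\var(A_k)$ or in $P$.

For $r$ going from $k-1$ down to $j$, we let $\eta_r = \eta_{r+1}$ if the
move from $A_r$ to $A_{r+1}$ is a descent, and
$\eta_r = \eta_{r+1} + (x \mapsto t\eta_{r+1})$ if it is an instantiation of
$x$ by $t$. In the first case, there is an edge from $A_r\eta_r$ to
$A_{r+1}\eta_{r+1}$. In the second, these two formulae are equal. All of
them are in $\C$. By downward induction, $\eta_r(z) = |\theta(z)|$ for all
$z \in W$. Indeed, if the instantiated variable $x$ is in $W$, so are its
children, and $t\eta_{r+1} = t\theta = |\theta(x)|$.

In particular, $A_j\eta_j = A_j\theta$, and we have built a path in $\C$ from
$A_j\theta$ to $A_k\eta_k = A_i\theta$. The moves between $i$ and $j$ give a
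path in $\C$ in the other direction. Hence the formulae $A_r\theta$, for
$i \leq r \leq j$, are all equivalent for $\sim$. This contradicts the
presence of an exit between $i$ and $j$. \qed
\end{proof}

\begin{proposition}\label{rank}
There is a function $\rho$ from states to ordinals that does not increase
along a move and such that, for each descent from $(A,\theta)$ to
$(B,\theta)$,
$$(A\theta,\rho(A,\theta)) \succ (B\theta,\rho(B,\theta)).$$
\end{proposition}

\begin{proof}
Say that a state $s'$ is below $s$ if a finite sequence of moves containing
an exit leads from $s$ to $s'$. By Proposition \ref{exits}, this relation is
well-founded. Let $\rho$ be its rank function. If there is a move from $s$ to
$s'$, every state below $s'$ is below $s$, so $\rho(s') \leq \rho(s)$. If this
move is an exit, the inequality is strict. If it is another descent, then
$A\theta \sim B\theta$. \qed
\end{proof}

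\section{Tennant's conjecture}

\subsection{Loops require self-reference}

\begin{theorem}\label{main}
If an infinite bounded reduction sequence starts from $\pi$, then $\pi$ is
self-referential. In particular, this holds if $\pi$, or a subproof of one
of its reducts, loops.
\end{theorem}

\begin{proof}
Let $\pi = \pi_0 \rhd \pi_1 \rhd \dots$ be bounded, and assume that
$\C = \C(\pi)$ contains no vicious circle. Let $\F$ be the set of the
formulae of the proofs $\pi_i$, closed under permutations of variables. Its
elements are instances of formulae of $\pi$, so their closed instances are
in $\C$. Let $\rho$ be given by Proposition \ref{rank}, and take $\kappa$
above all its values. For $A \in \F$, we write $\rho_A$ for the label
$\theta \mapsto \rho(A,\theta)$.

We call {\em good labelling} of $\pi_i$ a labelled proof, over the free term
variables of $\pi$, that is obtained from $\pi_i$ and such that
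\begin{enumerate}
\item the label of each introduction and of each cast proving a formula $A$
is pointwise greater than or equal to $\rho_A$,
\item each argument $(t,e)$ satisfies $e(\theta) > h(\theta(z))$ for all
$\theta$ and all $z \in \var(t)$.
\end{enumerate}
The proof $\pi_0$ has a good labelling: use the labels $\rho_A$, no cast, and
large enough functions $e$. We show that a good labelling of $\pi_i$ reduces,
in at least one step, to a good labelling of $\pi_{i+1}$. This contradicts
Theorem \ref{sn}.

The redex contracted in $\pi_i$ corresponds to an elimination whose major
premise is an introduction, proving a formula $A$, under some casts. We
first absorb these casts. By 1., the resulting label $\ell$ is at least
$\rho_A$. Then we contract the redex, choosing the label $\rho_B$ for each new
cast put on a proof of $B$. In all the rules, $B$ is a formula of $\pi_i$ and
an immediate subformula of $A$. Thus, for every $\theta$, there is a descent
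from $(A,\theta)$ to $(B,\theta)$, and Proposition \ref{rank} gives the side
condition $(A,\ell) \succ (B,\rho_B)$.

The result is a labelling of $\pi_{i+1}$ and the new casts satisfy 1.
Substituting a proof for a hypothesis changes no formula, label or
argument. It remains to consider the substitution of an argument
$u = (t,e)$ for a bound variable $x$, which we may assume not to be in
$\var(t)$. Let $\theta' = \theta + (x \mapsto u(\theta))$.

A subproof of $D$ with label $m$ becomes a subproof of $D[t/x]$, and this
formula is in $\F$ because it is a formula of $\pi_{i+1}$. If
$x \in \var(D)$, then, by 2. for $u$, there is an instantiation move from
$(D,\theta')$ to $(D[t/x],\theta)$. Otherwise, these states are equal. In
both cases, the new label satisfies
$$m(\theta') \geq \rho(D,\theta') \geq \rho(D[t/x],\theta).$$

An argument $(s,f)$ becomes $(s[t/x],\theta \mapsto f(\theta'))$. Let
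$z \in \var(s[t/x])$. If $z \in \var(s) \setminus \{x\}$, then
$f(\theta') > h(\theta(z))$ by 2. Otherwise $x \in \var(s)$ and
$z \in \var(t)$, and $f(\theta') > e(\theta) > h(\theta(z))$. Thus, the
labelling is good.

The last assertion follows from Proposition \ref{loopbounded}. \qed
\end{proof}

\subsection{Yablo's paradox}

\begin{corollary}
In Yablo's theory, no proof loops, whatever its hypotheses and its
conclusion. Every infinite reduction sequence contains infinitely many
formulae that are distinct up to renaming.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it suffices to show that the reference graph has no
circle. An infinite path decomposes a representative of its first formula
until it meets an atom. As every closed term is congruent to a numeral,
every circle therefore goes through some $Y(n)$. A non empty path from
$Y(n)$ ends in $\bot$, $\neg Y(m)$ or $Y(m)$, with $m > n$. The first two are
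not congruent to the universal formula $Y(n)$. Finally, a reduct of $Y(n)$
for the rules of Example \ref{yablo} contains a single atom, and if this
atom is under $k$ quantifiers, it contains $n+k$ symbols $S$. By confluence,
$Y(m)$ and $Y(n)$ are not congruent. \qed
\end{proof}

\begin{example}
The way we express ``all the following sentences'' matters. Consider instead
the rule $Y(x) \longrightarrow \forall y\,(x < y \imp \neg Y(y))$, with the
hypotheses that $<$ is transitive and that $x < S(x)$ for all $x$. Yablo's
argument proves $\bot$, and hence gives a proof $o$ of $\forall y\,(y < y)$.
Then
$$\omega = \lambda y\,\lambda\beta\,\lambda\alpha\,(\alpha~y~(o~y)~\alpha)$$
proves $Y(0)$, and the proof $(\omega~0~(o~0)~\omega)$ of $\bot$ reduces to
itself in three steps. This agrees with Theorem \ref{main}, as the formulae
$Y(0)$, $0 < 0 \imp \neg Y(0)$ and $\neg Y(0)$ form a vicious circle. Thus, a
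reference that is guarded by a false condition must still be counted as a
reference.
\end{example}

\subsection{The converse}

The other half of the conjecture is false for individual proofs, and
classical rules are not needed to refute it.

\begin{proposition}
With the rule $L \longrightarrow (L \imp L \imp \bot)$, there is a
self-referential proof of $\bot$, in minimal logic and without hypotheses,
that has no normal form and such that no subproof of a reduct loops.
\end{proposition}

\begin{proof}
If $\pi$ is a normal proof of $L$, so is
$D(\pi) = \lambda\gamma\,\lambda\gamma'\,(\gamma~\pi~\pi)$. Let
$\omega = \lambda\alpha\,\lambda\beta\,(\beta~D(\alpha)~\beta)$, which also
proves $L$, and let $\pi_k = (\omega~D^k(\omega)~\omega)$. The only reduction
sequence from $\pi_0$ is made of the steps
$$\pi_k \rhd ((\lambda\beta\,(\beta~D^{k+1}(\omega)~\beta))~\omega)
\rhd \pi_{k+1}.$$
Its proofs are pairwise distinct and all their proper subproofs are strongly
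normalizing. So none of these proofs or subproofs loops. The proof $\pi_0$
is self-referential, as there is a negative edge from $L$ to itself. \qed
\end{proof}

This sequence is nevertheless bounded: the proofs grow but the formulae do
not. We may also ask whether a vicious circle yields {\em some} looping
proof. This is so when the circle crosses no quantifier, by what is
essentially Mendler's construction \cite{Mendler}.

\begin{proposition}
If there is a vicious circle whose edges all come from $\imp$, $\wedge$ and
$\vee$, then some proof, possibly with hypotheses, loops.
\end{proposition}

\begin{proof}
We write $z_D$ for a hypothesis $D$. Consider a path from $B$ to $A$ that has
only such edges. Let $(B^{+},B^{-})$ be $(A,\neg A)$ if it has an even number
of negative edges, and $(\neg A,A)$ otherwise. We build a proof $w(a)$ of $B$
from a proof $a$ of $B^{+}$, and a proof $r(b,a')$ of $\bot$ from proofs $b$
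of $B$ and $a'$ of $B^{-}$, in such a way that $r(w(a),a')$ reduces to a
proof containing $(a'~a)$ in the even case and $(a~a')$ in the odd case.

For the empty path, let $w(a) = a$ and $r(b,a') = (a'~b)$. Otherwise, let the
first edge lead to $B_1$, and let $w_1$, $r_1$ be given by the rest of the
path. Up to the symmetry of $\wedge$ and $\vee$, we take
$$\begin{array}{l@{\qquad}l@{\qquad}l}
B & w(a) & r(b,a')\\ \hline
D \imp B_1 & \lambda\alpha\,w_1(a) & r_1((b~z_D),a')\\
B_1 \wedge D & \langle w_1(a),z_D \rangle & r_1(\op{fst}(b),a')\\
B_1 \vee D & \op{inl}(w_1(a)) &
\op{case}(b,\alpha\,r_1(\alpha,a'),\beta\,z_{\bot})\\
B_1 \imp D & \lambda\alpha\,\op{abort}(r_1(\alpha,a)) &
(z_{\neg D}~(b~w_1(a')))
\end{array}$$
In the first three cases, $r(w(a),a')$ reduces to $r_1(w_1(a),a')$. In the
last, where the parity changes, it reduces to a proof containing
$r_1(w_1(a'),a)$.

For a vicious circle from $A$ to $A$, let
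$\omega = \lambda\alpha\,r(\alpha,\alpha)$, which proves $\neg A$. Then
$(\omega~w(\omega))$ reduces to $r(w(\omega),w(\omega))$, and hence to a proof
containing $(\omega~w(\omega))$. \qed
\end{proof}

\noindent {\em Remark.}
The restriction on quantifiers cannot be dropped. Simple type theory is a
theory modulo in which all proofs strongly normalize \cite{DowekWerner}. Yet
the formula $\forall p\,(\varepsilon(p) \imp \varepsilon(p))$ is congruent to
$\varepsilon(a)$ for a closed term $a$, and instantiating $p$ with $a$ gives
a vicious circle.

\section{Conclusion}

In intuitionistic natural deduction modulo first-order definitions, a proof
cannot loop unless it is self-referential, while a self-referential proof
may diverge without looping. Thus, one half of Tennant's conjecture is true
and the other is false. What the absence of self-reference forces is the
growth of the formulae. The spiral that Tennant observed in one proof of
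Yablo's paradox is, in this sense, a feature of every infinite reduction in
Yablo's theory.

We have considered the reductions of an introduction followed by an
elimination. We have not treated permutative conversions or the rules of
classical logic. Also, Theorem \ref{main} gives no information on
impredicative systems, where vicious circles are always present. In
particular, it does not decide whether the inconsistent pure type systems,
which contain non normalizing terms that behave like fixed point operators
\cite{CoquandHerbelin}, contain a term that reduces to itself. Answering
this question would require a finer notion of self-reference, one that
separates paradoxical circles from the harmless circles of simple type
theory.

\end{document}
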